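# Littlewood's theorem for Dirichlet series: general weights and the exact loss below p = 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Guo and Wang determined when randomization maps one standard Bergman space of Dirichlet series into another. For source exponent $p<2$ it never does. We solve the problem for all finite exponents, every doubling source weight and every target weight. For $p<2$ the target weight must decay doubly exponentially, and we give a necessary and sufficient condition. The proof rests on the asymptotics of the logarithm of the norm of horizontal translation from $\mathscr H^p$ to $\mathscr H^u$, and on a sharp Hardy–Littlewood inequality for Dirichlet series.

## 1. Introduction

### Setting

For $0<p<\infty$, let $\mathscr H^p$ be the Hardy space of Dirichlet series. Its quasi-norm $\|\cdot\|_p$ is the $L^p(\mathbb T^\infty)$ quasi-norm of the Bohr lift. Write $f_\sigma(s)=f(s+\sigma)$.

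Let $\mathscr H_+$ consist of the Dirichlet series with $f_\sigma\in\mathscr H^p$ for all $\sigma>0$. This class does not depend on $p$ (see [2], or Theorem 1). For $f\in\mathscr H_+$, the function $\sigma\mapsto\|f_\sigma\|_p$ is nonincreasing. Its limit at $0$, denoted $\|f_0\|_p$, equals $\|f\|_p$ if $f\in\mathscr H^p$ and is infinite otherwise (see [4, Lemmas 2.2 and 5.3]).

A *weight* is a Borel probability measure $\mu$ on $[0,\infty)$ with $0$ in its support. Put $\hat\mu(\delta)=\mu([0,\delta])$. We call $\mu$ *doubling* if $\hat\mu(2\delta)\le C\hat\mu(\delta)$ for all $\delta>0$. The space $\mathscr H^{p,q}_\mu$ consists of the $f\in\mathscr H_+$ with
$$\|f\|_{p,q,\mu}=\Big(\int\|f_\sigma\|_p^q\,d\mu(\sigma)\Big)^{1/q}<\infty .$$
The Bergman spaces of Bailleul and Lefèvre [1] are $\mathcal A^p_\mu=\mathscr H^{p,p}_\mu$. The point mass at $0$ gives $\mathscr H^p$. The *standard weights* $d\mu_\alpha=c_\alpha\sigma^\alpha e^{-2\sigma}d\sigma$, $\alpha>-1$, give the spaces $\mathscr H^{p,q}_\alpha$ and $\mathcal A^p_\alpha$ of [4]. The point mass and the standard weights are doubling.

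For $f=\sum a_nn^{-s}$ and i.i.d. variables $X_n$, put $\mathcal Rf=\sum a_nX_nn^{-s}$. We write $\mathcal R:\mathscr X\hookrightarrow\mathscr Y$ if $\mathcal Rf\in\mathscr Y$ almost surely for each $f\in\mathscr X$.

### Previously known results

Chen, Guo and Wang [4, Theorem 1.3 and Corollary 4.3] proved, for Bernoulli, Steinhaus and Gaussian variables, that $\mathcal R:\mathscr H^{p,q}_\alpha\hookrightarrow\mathscr H^{u,v}_{\alpha'}$ if and only if $p\ge2$ and
$$\frac{\alpha+1}q<\frac{\alpha'+1}v,\qquad\text{or}\qquad\frac{\alpha+1}q=\frac{\alpha'+1}v\ \text{ and }\ q\le v.\tag{1.1}$$
They also proved that $\mathscr H^{p,q}_\alpha\subset\mathscr H^{u,v}_{\alpha'}$ if and only if $p\ge u$ and (1.1) holds. Earlier, Bailleul and Lefèvre [1] had shown that $\mathscr H^2\not\subset\mathcal A^u_0$ for $u>2$.

Chen, He and Wang [5] determined the nonconstant laws for which "$\mathcal Rf\in\mathscr H^{u,v}_\alpha$ almost surely" is equivalent to $f\in\mathscr H^{2,v}_\alpha$. They are exactly the laws satisfying
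$$\mathbb E|X_1|^{\max(2,v)}<\infty,\qquad\text{and}\quad\mathbb EX_1=0\ \text{ if }u>2.\tag{1.2}$$
The mixed norm results of [4, 5] concern standard weights, and give no target space when $p<2$.

For $p<u$, put
$$M(\sigma)=M_{p,u}(\sigma)=\sup\{\|f_\sigma\|_u:\|f\|_p\le1\},\qquad\sigma>0.$$
For $p\geq 1$, Bayart [2] deduced from Weissler's inequality [9] that $M(\sigma)$ is finite. The explicit bound recorded in [7, §2] gives $\log M(\sigma)=O\big(\sigma(u/p)^{1/(2\sigma)}\big)$ as $\sigma\to0$. I know of no better earlier estimate.

### New results

**Theorem 1.** *Let $0<p<u<\infty$. Then $M(\sigma)$ is the product, over the primes $P$, of the norms of the dilations $h\mapsto h(P^{-\sigma}\cdot)$ from $H^p(\mathbb D)$ to $H^u(\mathbb D)$, and*
$$\log M(\sigma)\sim\frac{16}{(u-p)\log(u/p)}\;\sigma^3\Big(\frac up\Big)^{1/(2\sigma)}\qquad(\sigma\to0).$$

The product formula is an instance of classical tensorization [2, 3]. The asymptotic formula is the new part. For $k\ge1$ define
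$$I_k=\{\sigma>0:\ k-1\le\sqrt{\log M(\sigma)}<k\}.$$

**Theorem 2.** *Let $0<p<u<\infty$. For all $f\in\mathscr H^p$,*
$$\sum_{k\ge1}\ \sup_{\sigma\in I_k}\Big(\frac{\|f_\sigma\|_u}{M(\sigma)}\Big)^p\le C_{p,u}\|f\|_p^p .$$

This is the analogue of the Hardy–Littlewood inequality for integral means in the disc [6, Theorem 5.11]. The next theorem shows that it is sharp. Given $p,q,v$ and weights $\mu,\nu$, put
$$\frac1{p^*}=\Big(\frac1v-\frac1p\Big)_+,\qquad\frac1{q^*}=\Big(\frac1v-\frac1q\Big)_+,\qquad J_n=\{\delta\ge0:2^{-n-1}<\hat\mu(\delta)\le2^{-n}\}\quad(n\ge0).$$
When $p<u$, also put
$$\delta_k=\frac1{k^2\log^2(k+2)},\qquad K_n=\{k\geq 1:\delta_k\in J_n\},\qquad w_k=\Big(\int_{I_k}M^v\,d\nu\Big)^{1/v}.$$

**Theorem 3.** *Let $0<p,q,u,v<\infty$, let $\mu$ be a doubling weight, and let $\nu$ be any weight.*

*(a) If $p\ge u$, then $\mathscr H^{p,q}_\mu\subset\mathscr H^{u,v}_\nu$ if and only if*
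$$\big(2^{n/q}\nu(J_n)^{1/v}\big)_{n}\in\ell^{q^*}$$
*and, in case $\mu(\{0\})=0$, also $\nu(\{0\})=0$.*

*(b) If $p<u$, then $\mathscr H^{p,q}_\mu\subset\mathscr H^{u,v}_\nu$ if and only if $\nu(\{0\})=0$ and*
$$\big(2^{n/q}\|w\|_{\ell^{p^*}(K_n)}\big)_{n}\in\ell^{q^*}.$$

**Theorem 4 (Littlewood-type theorem).** *Let $p,q,u,v,\mu,\nu$ be as in Theorem 3. Let the $X_n$ be nonconstant i.i.d. variables satisfying (1.2). Then $\mathcal R:\mathscr H^{p,q}_\mu\hookrightarrow\mathscr H^{u,v}_\nu$ if and only if either*

- *$p\ge2$ and the condition in Theorem 3(a) holds, or*
- *$p<2$ and the condition in Theorem 3(b) holds with $M=M_{p,2}$.*

For $\mu=\mu_\alpha$ and $\nu=\mu_{\alpha'}$ we have $\nu(J_n)\asymp2^{-n(\alpha'+1)/(\alpha+1)}$. Condition (a) then becomes (1.1), and condition (b) always fails. This recovers the theorem of [4].

For $p<2$ and $\nu(\{0\})=0$, Theorem 4 gives in particular
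$$\mathcal R:\mathcal A^p_\alpha\hookrightarrow\mathcal A^v_\nu\iff\big((k\log(k+2))^{2(\alpha+1)/p}\,w_k\big)_k\in\ell^{p^*}.$$
Setting $\alpha=-1$ in the right side gives the criterion for $\mathscr H^p$. The critical rate of decay is explicit.

**Corollary 5.** *In Theorem 4 let $p<2$, and put*
$$\lambda=\liminf_{\sigma\to0}\frac{-\log\hat\nu(\sigma)}{\sigma^3(2/p)^{1/(2\sigma)}},\qquad\lambda_0=\frac{16v}{(2-p)\log(2/p)}.$$
*Then $\mathcal R:\mathscr H^{p,q}_\mu\hookrightarrow\mathscr H^{u,v}_\nu$ holds if $\lambda>\lambda_0$ and fails if $\lambda<\lambda_0$.*

In Sections 2–5 we fix $p<u$ and put $\beta=u/p$. Constants may depend on the exponents, the weights and the law of $X_1$. Integrals over tori use normalized Haar measure, and $P$ always denotes a prime.

## 2. Dilations just beyond the contractive radius

We use Weissler's theorem [9]: *if $0<a\le b<\infty$ and $0\le r\le\sqrt{a/b}$, then $\|h(r\cdot)\|_b\le\|h\|_a$ for all $h\in H^a(\mathbb D)$.*

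For $\tau<\log\beta$ let $r(\tau)=(e^\tau/\beta)^{1/2}$. For $0\ne g\in H^2(\mathbb D)$ define
$$\Psi(\tau,g)=\log\frac{\|g(r(\tau)\cdot)\|_{2\beta}^2}{\|g\|_2^2},\qquad\omega(\tau)=\sup_g\Psi(\tau,g),\qquad S(g)=\frac{\big|\int_{\mathbb T}|g|^2\bar z\big|^2}{\|g\|_2^4}\in[0,1].$$
By Hardy's convexity theorem, $\Psi(\cdot,g)$ and $\omega$ are convex and nondecreasing. Weissler's theorem gives $\omega=0$ on $(-\infty,0]$. The pointwise estimate in $H^2$ gives
$$0\le\omega(\tau)\le-\log(1-r(\tau)^2).\tag{2.1}$$

Dilation is compact from $H^2$ to $C(\mathbb T)$, so the supremum is attained. Every maximizer is outer, since removing a nonconstant inner factor increases $\Psi$. By passing to outer factors and taking powers, we see that $e^{\omega(\tau)/p}$ is the norm of dilation by $r(\tau)$ from $H^p$ to $H^u$.

**Lemma 6.** *There are $\tau_0\in(0,\log\beta)$ and a function $\kappa$ on $(-\infty,\tau_0]$ such that:*

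1. *$\omega$ is smooth on $[0,\tau_0]$, and $\omega(\tau)=\tau^2/(\beta-1)+O(\tau^3)$ there;*
2. *$\kappa=0$ on $(-\infty,0]$, and on $[0,\tau_0]$ it is smooth with $\kappa'\ge c>0$;*
3. *$|S(g)-\kappa(\tau)|^2\le C\big(\omega(\tau)-\Psi(\tau,g)\big)$ for all $\tau\le\tau_0$ and $g\ne0$.*

*Proof. Step 1: localization.* Suppose $\Psi(0,g)=0$. Then $g$ is a maximizer, so it has no zeros. Hence $N(\gamma)=\|g(\gamma^{-1/2}\cdot)\|_{2\gamma}$ is real-analytic on $(1,\infty)$. By Weissler's theorem $N$ is nonincreasing on $[1,\infty)$, and by assumption $N(1)=N(\beta)$. So $N$ is constant. Letting $\gamma\to\infty$ gives $\|g\|_2=|g(0)|$, so $g$ is constant.

Now let $g_n$ be unit vectors, and let $\tau_n\to0$ with $\liminf\Psi(\tau_n,g_n)\ge0$. Any weak limit $g$ of a subsequence satisfies
$$1\le\|g(r(0)\cdot)\|_{2\beta}\le\|g\|_2\le1.$$
Thus $g$ is a unimodular constant, and the subsequence converges in norm. This proves:

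(∗) For each $\varepsilon>0$ there are $c,\tau_0>0$ such that $\Psi(\tau,g)\le-c$ for $0\le\tau\le\tau_0$, unless $g(0)\neq0$ and $\|g/g(0)-1\|_2<\varepsilon$.

*Step 2: expansion.* Both $\Psi$ and $S$ are invariant under scalar multiplication and rotation. Near the constants it therefore suffices to consider
$$g=1+az+\tfrac12a^2z^2+h,\qquad a\in\mathbb R,\quad h=\sum_{n\ge2}h_nz^n\in z^2H^2,$$
with $a$ and $h$ small. Fix $r_1\in(r(0),1)$. On $|z|\le r_1$, the binomial series for $g^\beta$ converges uniformly. Since $\|g(r\cdot)\|_{2\beta}^{2\beta}=\|g^\beta(r\cdot)\|_2^2$, the function $\Psi$ is real-analytic in $(\tau,a,h)$ near the origin. So is $S$.

Put $\rho^2=a^4+\|h\|_2^2$. On $|z|\le r_1$,
$$g^\beta=1+\beta az+\tfrac12\beta^2a^2z^2+\beta h+O(\rho^{3/2}),$$
and the remainder vanishes to order three at $z=0$. By Parseval's identity, up to errors $O((|\tau|+\rho^{1/2})\rho^2)$,
$$\log\|g(r(\tau)\cdot)\|_{2\beta}^2=e^\tau a^2-\tfrac\beta2a^4+\tfrac1\beta\big|\tfrac\beta2a^2+h_2\big|^2+\sum_{n\ge3}\beta^{1-n}|h_n|^2,$$
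$$\log\|g\|_2^2=a^2-\tfrac12a^4+\big|\tfrac12a^2+h_2\big|^2+\sum_{n\ge3}|h_n|^2.$$
The cross terms cancel on subtraction, and we get
$$\Psi=(e^\tau-1)a^2-\frac{\beta-1}4a^4-\sum_{n\ge2}(1-\beta^{1-n})|h_n|^2+O\big((|\tau|+\rho^{1/2})\rho^2\big).\tag{2.2}$$

*Step 3: maximization.* By (2.2), the gradient of $\Psi$ in $h$ vanishes at the origin, and the Hessian in $h$ is uniformly negative definite nearby. The analytic implicit function theorem gives a unique critical point $h^*(\tau,a)$ near $0$, analytic in $(\tau,a)$. Near the origin,
$$\Psi(\tau,a,h)\le\Psi(\tau,a,h^*)-c\|h-h^*\|_2^2 .$$
Comparing (2.2) at $h^*$ and at $h=0$ gives $\|h^*\|_2=O(a^2)$.

By the symmetry $z\mapsto-z$ and uniqueness, $\Psi(\tau,a,h^*)$ and $S(a,h^*)$ are even in $a$. They are therefore analytic functions $V$ and $\widetilde S$ of $(\tau,y)$, where $y=a^2$. From (2.2) and the definition of $S$,
$$V(\tau,y)=(e^\tau-1)y-y^2Q(\tau,y),\qquad\widetilde S(\tau,y)=y+O(y^2),$$
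where $Q$ is analytic and $Q(0,0)=(\beta-1)/4$.

Thus $V_{yy}\le-c$ near the origin, and $V(\tau,\cdot)$ has an analytic maximizer
$$y(\tau)=\frac{2\tau}{\beta-1}+O(\tau^2).$$
This is nonnegative for small $\tau\ge0$. By (∗), if $\tau_0$ is small enough then $\omega(\tau)=V(\tau,y(\tau))$ on $[0,\tau_0]$. This proves (1).

Set $\kappa(\tau)=\widetilde S(\tau,y(\tau))$ on $[0,\tau_0]$, and $\kappa(\tau)=0$ for $\tau<0$. Then $\kappa(0)=0$ and $\kappa'(0+)=2/(\beta-1)$, so (2) holds after decreasing $\tau_0$.

For $0\le\tau\le\tau_0$ and $(a,h)$ in a fixed neighbourhood of the origin, we have shown that
$$\omega(\tau)-\Psi(\tau,a,h)\ge c\big(|a^2-y(\tau)|^2+\|h-h^*(\tau,a)\|_2^2\big).$$
Since $S$ and $\widetilde S$ are Lipschitz there, (3) follows for such $g$. For the remaining $g$ it follows from (∗), because its left side is at most $1$. For $\tau<0$ it follows from the case $\tau=0$, because $\Psi(\tau,g)\le\Psi(0,g)$. ∎

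Put $\Delta(\tau,\tau')=(\tau_+-\tau'_+)^2$ if $\tau,\tau'\le\tau_0$, and $\Delta(\tau,\tau')=0$ otherwise.

**Lemma 7.** *There is $c_0>0$ with the following property. Let $g,\tilde g\in H^2$ be unit vectors and let $\tau,\tau'<\log\beta$. Put $D=\omega(\tau)-\Psi(\tau,g)$ and $D'=\omega(\tau')-\Psi(\tau',\tilde g)$. Then*
$$e^{-(D+D')/2}\int_{\mathbb T}|g\tilde g|\le e^{-c_0\Delta(\tau,\tau')}.$$

*Proof.* Let $H=\||g|-|\tilde g|\|_2$. Since $\int|g\tilde g|=1-H^2/2$, the left side is at most $e^{-(D+D'+H^2)/2}\le1$. Also
$$|S(g)-S(\tilde g)|\le2\int\big||g|^2-|\tilde g|^2\big|\le4H.$$
If $\tau,\tau'\le\tau_0$, Lemma 6 now gives $\Delta(\tau,\tau')\lesssim|\kappa(\tau)-\kappa(\tau')|^2\lesssim D+D'+H^2$. ∎

## 3. Tensorization with almost orthogonality

Put
$$x=x(\sigma)=\beta^{1/(2\sigma)},\qquad\tau_P(\sigma)=\log\beta-2\sigma\log P=2\sigma\log(x/P).$$
Then $r(\tau_P(\sigma))=P^{-\sigma}$, and $\tau_P(\sigma)>0$ exactly when $P<x$. Define
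$$L(\sigma)=\frac1p\sum_P\omega(\tau_P(\sigma)),\qquad G(\sigma,\sigma')=\exp\Big(-c_0\sum_P\Delta\big(\tau_P(\sigma),\tau_P(\sigma')\big)\Big).$$
Both sums have finitely many nonzero terms.

The next proposition writes the quantities in Theorem 2 as inner products of one function with an almost orthogonal family. The idea of multiplying the affinities $\int|g\tilde g|$ over the coordinates goes back to Kakutani [8]. Here it is applied conditionally and combined with the deficits $D,D'$.

**Proposition 8.** *Let $f\ne0$ be a Dirichlet polynomial with Bohr lift $F$, and let $\Sigma\subset(0,\infty)$ be finite. For large $d$ there are nonnegative $U_\sigma\in L^2(\mathbb T^d)$, $\sigma\in\Sigma$, such that*
$$\langle|F|^{p/2},U_\sigma\rangle=\big(e^{-L(\sigma)}\|f_\sigma\|_u\big)^{p/2},\qquad\langle U_\sigma,U_{\sigma'}\rangle\le G(\sigma,\sigma').$$

*Proof.* Choose $d$ so that $F$ depends only on $z_1,\dots,z_d$, and the first $d$ primes $P_1,\dots,P_d$ include all primes below $x(\min\Sigma)$. Fix $\sigma\in\Sigma$, and write $r_j=P_j^{-\sigma}$ and $\tau_j=\tau_{P_j}(\sigma)$ for $1\le j\le d$. For $0\le j\le d$ define
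$$B_j(z_1,\dots,z_j)=\Big(\int_{\mathbb T^{d-j}}|F(z_1,\dots,z_j,r_{j+1}\zeta_{j+1},\dots,r_d\zeta_d)|^u\,d\zeta\Big)^{1/(2\beta)}.$$
Each $B_j$ is continuous on $\mathbb C^j$ and positive almost everywhere on $\mathbb T^j$. With $z'=(z_1,\dots,z_{j-1})$,
$$B_d=|F|^{p/2},\qquad B_0=\|f_\sigma\|_u^{p/2},\qquad B_{j-1}(z')=\|B_j(z',r_j\cdot)\|_{L^{2\beta}(\mathbb T)}.$$
For $1\le j\le d$ and almost every $z'\in\mathbb T^{j-1}$, set
$$A_j(z')=\|B_j(z',\cdot)\|_{L^2(\mathbb T)},\qquad\xi_j=\frac{B_j}{A_j},\qquad\theta_j=e^{-\omega(\tau_j)/2}\frac{B_{j-1}}{A_j}.$$
Thus $\theta_j$ depends only on $z'$, and $\int\xi_j^2\,dz_j=1$. Define $U_\sigma=\prod_{j=1}^d\theta_j\xi_j$.

The product $\prod_j\xi_j/\theta_j$ telescopes to $|F|^{p/2}\big(e^{L(\sigma)}/\|f_\sigma\|_u\big)^{p/2}$. Hence
$$|F|^{p/2}U_\sigma=\big(e^{-L(\sigma)}\|f_\sigma\|_u\big)^{p/2}\prod_j\xi_j^2 .$$
Integrating in the order $z_d,\dots,z_1$ gives the first assertion.

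Sums and integrals of log-subharmonic functions are log-subharmonic, so $\log B_j(z',\cdot)$ is subharmonic on $\mathbb C$. Let $g$ be the outer function with boundary modulus $\xi_j(z',\cdot)$. Then $\|g\|_2=1$, and $B_j(z',\cdot)\le A_j(z')|g|$ in $\mathbb D$. Therefore
$$\theta_j(z')\le e^{-(\omega(\tau_j)-\Psi(\tau_j,g))/2}.$$
Let $\tilde\theta_j,\tilde\xi_j$ be the corresponding functions for $\sigma'$. By Lemma 7, for almost every $z'$,
$$\theta_j\tilde\theta_j\int_{\mathbb T}\xi_j\tilde\xi_j\,dz_j\le\exp\big(-c_0\Delta(\tau_{P_j}(\sigma),\tau_{P_j}(\sigma'))\big).$$
Integrating $U_\sigma U_{\sigma'}$ in the order $z_d,\dots,z_1$ gives the second assertion. ∎

In particular $\|U_\sigma\|_2\le1$. The Cauchy–Schwarz inequality and density of polynomials give $M\le e^L$.

For the converse, choose a unit maximizer $g_{P,\sigma}$ of $\Psi(\tau_P(\sigma),\cdot)$ for each $P$, taking $g_{P,\sigma}=1$ when $P\ge x$. The finite Euler product
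$$E^\sigma(s)=\prod_Pg_{P,\sigma}(P^{-s})^{2/p}$$
satisfies $\|E^\sigma\|_p=1$ and $\|(E^\sigma)_\sigma\|_u=e^{L(\sigma)}$. Hence
$$\log M=L,\tag{3.1}$$
which is the product formula of Theorem 1.

Identify these products with their Bohr lifts. Lemma 7 with $D=D'=0$, together with the monotonicity of integral means in each variable, gives
$$\int_{\mathbb T^\infty}\big|(E^\sigma)_\delta\,(E^{\sigma'})_\delta\big|^{p/2}\le G(\sigma,\sigma')\qquad(\delta\ge0).\tag{3.2}$$

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Put $\vartheta=\tau_0/\log\beta\in(0,1)$. We have $\tau_P(\sigma)>\tau_0$ exactly when $P<x^{1-\vartheta}$. By (2.1), these primes contribute $O(x^{1-\vartheta}\log(1/\sigma))=o(\sigma^3x)$ to $L$.

The prime number theorem and partial summation give, for fixed $j\geq1$,
$$\sum_{x^{1-\vartheta}\le P<x}\log^j(x/P)\sim j!\,\frac x{\log x}.$$
We use this with $j=2,3$, together with Lemma 6(1) and $\log x=(\log\beta)/(2\sigma)$. It yields
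$$pL(\sigma)\sim\frac{4\sigma^2}{\beta-1}\cdot\frac{2x}{\log x}=\frac{16\,\sigma^3x}{(\beta-1)\log\beta}.$$
Since $p(\beta-1)=u-p$, the theorem follows from (3.1). ∎

The function $L$ is convex and nonincreasing, vanishes for large $\sigma$, and tends to infinity at $0$. So the $I_k$ are consecutive intervals that partition $(0,\infty)$ and accumulate at $0$.

By Theorem 1, $L(\sigma\pm\sigma^2)/L(\sigma)\to\beta^{\mp1/2}$ as $\sigma\to0$. Convexity then gives $|L'(\sigma)|\asymp L(\sigma)/\sigma^2$ for small $\sigma$, for both one-sided derivatives. Consequently, for large $k$ and $\sigma\in I_k$,
$$\sigma\asymp\frac1{\log k},\qquad x(\sigma)\asymp k^2\log^3k,\qquad|L'(\sigma)|\asymp\frac{k^2}{\sigma^2}\asymp\frac1{\delta_k},\qquad|I_k|\asymp k\delta_k.\tag{4.1}$$
Let $\mathcal P(\sigma)$ be the set of primes in $[x/4,x/2]$. For the same $k$ and $\sigma$,
$$\#\mathcal P(\sigma)\asymp\frac{k^2}{\sigma^2},\qquad\tau_P(\sigma)\asymp\sigma\quad\text{and}\quad\log P\asymp\frac1\sigma\quad\text{for }P\in\mathcal P(\sigma).\tag{4.2}$$

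**Lemma 9.** *If $\sigma\in I_k$ and $\sigma'\in I_l$, then $G(\sigma,\sigma')\le Ce^{-c(k-l)^2}$.*

*Proof.* Since $G$ is symmetric and at most $1$, we may assume that $k\ge l+2$ and that $k$ is large. Then
$$L(\sigma)-L(\sigma')\ge(k-1)^2-l^2\ge k(k-l)/2.$$
Convexity and (4.1) give $\sigma'-\sigma\gtrsim\sigma^2(k-l)/k$. For $P\in\mathcal P(\sigma)$ we have $\tau_P(\sigma')<\tau_P(\sigma)\le\tau_0$, and
$$\tau_P(\sigma)-\tau_P(\sigma')_+=\min\{\tau_P(\sigma),\,2(\sigma'-\sigma)\log P\}\gtrsim\sigma(k-l)/k.$$
By (4.2), the sum of the squares of these quantities is $\gtrsim(k-l)^2$. ∎

**Proof of Theorem 2.** Let $f$ be a nonzero polynomial. Choose $\sigma_k\in I_k$ for $1\le k\le N$, and apply Proposition 8. By Lemma 9 and Schur's test, the Gram matrix of the $U_{\sigma_k}$ has norm at most $C_{p,u}$. Hence
$$\sum_{k\le N}\Big(\frac{\|f_{\sigma_k}\|_u}{M(\sigma_k)}\Big)^p=\sum_{k\le N}\langle|F|^{p/2},U_{\sigma_k}\rangle^2\le C_{p,u}\|f\|_p^p.$$
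The resulting inequality extends to all $f\in\mathscr H^p$ by density. Take suprema over the $\sigma_k$ and let $N\to\infty$. ∎

## 5. Test functions

Fix $k_0$ sufficiently large. For $k\ge k_0$, let $t_k$ be the midpoint of $I_k$ and put $E_k=E^{t_k}$.

**Lemma 10.** *For $k\ge k_0$ and $\sigma\in I_k$, we have $\|(E_k)_\sigma\|_u\ge cM(\sigma)$.*

*Proof.* The function
$$\phi(\sigma)=\log\|(E_k)_\sigma\|_u=\frac1p\sum_P\Psi(\tau_P(\sigma),g_{P,t_k})$$
is convex. It satisfies $\phi\le L$, with equality at $t_k$. A supporting line of $\phi$ at $t_k$ therefore also supports $L$. It follows that
$$L-\phi\le|I|\,L''(I)\quad\text{on }I_k,$$
where $I$ is the interior of $I_k$ and $L''$ is the second derivative as a positive measure. By (4.1), it suffices to prove $L''(I)\lesssim k\log^2k$.

We have
$$pL''(I)=\sum_P2\log P\cdot\omega''(\tau_P(I)).$$
With $x=x(t_k)$, only primes $P\le Cx$ contribute. There are $O(k^2\log^2k)$ of them, and each has $\log P\lesssim\log k$. The interval $\tau_P(I)$ has length $2|I|\log P$ and lies to the left of $\log\beta-c/\log k$. We split $\omega''$ into two parts.

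On $(-\infty,\tau_0)$, the measure $\omega''$ has bounded density by Lemma 6(1). It has no atom at $0$, because $\omega'(0+)=0$. This part contributes $O(|I|k^2\log^4k)=O(k\log^2k)$.

On $[\tau_0,\log\beta-c/\log k]$, the total mass of $\omega''$ is $O(\log^2k)$, by (2.1) and convexity. Suppose a given $\tau$ in this range lies in $\tau_P(I)$. Then $\log P=(\log\beta-\tau)/(2\sigma)$ for some $\sigma\in I$. So $P\lesssim x^{1-\vartheta}$, and $\log P$ lies in an interval, determined by $\tau$, of length $O(|I|\log^2k)=O(1/k)$. There are $O(1+x^{1-\vartheta}/k)$ such integers $P$. This part therefore contributes
$$O\big((1+x^{1-\vartheta}/k)\log^3k\big)=o(k).\qquad∎$$

**Lemma 11.** *For every $A>0$, every finitely supported sequence $(b_k)_{k\ge k_0}$ and every $\delta\ge0$,*
$$\Big\|\sum_kb_k(E_k)_\delta\Big\|_p^p\le C_A\sum_k|b_k|^p\Big(1+\frac{\min(\delta,1)}{\delta_k}\Big)^{-A}.$$

*Proof.* A unit vector $g\in H^2$ satisfies
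$$S(g)^{1/2}=\Big|\sum_{n\geq0}\hat g(n+1)\overline{\hat g(n)}\Big|\le\|g-g(0)\|_2.$$
Hence $\|g(r\cdot)\|_2^2\le1-(1-r^2)S(g)$ for $0\le r\le1$.

For $P\in\mathcal P(t_k)$, Lemma 6 and (4.2) give $S(g_{P,t_k})=\kappa(\tau_P(t_k))\gtrsim t_k$ and $1-P^{-2\delta}\gtrsim\min(1,\delta/t_k)$. There are $\asymp1/\delta_k$ such primes, so
$$\gamma_k:=\|(E_k)_\delta\|_p^p\le\exp\Big(-c\,\frac{\min(\delta,t_k)}{\delta_k}\Big)\le C_A\Big(1+\frac{\min(\delta,1)}{\delta_k}\Big)^{-2A}.\tag{5.1}$$
The last step uses $t_k\ge\delta_k^{1/2}$.

Put $\Phi_k=|(E_k)_\delta|^p$ on $\mathbb T^\infty$, and fix an integer $N\ge\max(p,2)$. Then
$$\Big|\sum_k b_k(E_k)_\delta\Big|^p\le\Big(\sum_k|b_k|^{p/N}\Phi_k^{1/N}\Big)^N=\sum_{k_1,\dots,k_N}\prod_{i=1}^N|b_{k_i}|^{p/N}\Phi_{k_i}^{1/N}.$$
For a given tuple let $m=\max k_i-\min k_i$. Hölder's inequality bounds $\int\prod_i\Phi_{k_i}^{1/N}$ by $\prod_i\gamma_{k_i}^{1/N}$. If we first group the two extreme indices, it also gives the bound $Ce^{-cm^2}$, by (3.2), Lemma 9 and $\gamma_k\le1$.

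Take the geometric mean of these two bounds and apply the arithmetic–geometric mean inequality. The tuple then contributes at most
$$Ce^{-cm^2/2}\sum_{i=1}^N|b_{k_i}|^p\gamma_{k_i}^{1/2}$$
to the integral. At most $(2m+1)^{N-1}$ tuples have a prescribed $m$ and a prescribed $i$-th entry. The total is therefore $\lesssim\sum_k|b_k|^p\gamma_k^{1/2}$, and (5.1) finishes the proof. ∎

## 6. Proof of Theorem 3

The $J_n$ are disjoint intervals, possibly empty, with $\mu(J_n)\le2^{-n}$. They cover $(0,\infty)$, and they cover $0$ exactly when $\mu(\{0\})>0$. Below, $n$ ranges over the indices with $J_n\ne\emptyset$, and $d_n=\inf J_n$. We use five elementary facts.

**(F1)** *Any inclusion between our spaces is bounded.* We have $\hat\mu(\sigma)\|f_\sigma\|_p^q\le\|f\|_{p,q,\mu}^q$. Together with Fatou's lemma, this shows that the spaces are complete and that an inclusion has closed graph.

**(F2)** *We have $\sum_n2^{-n}\|f_{d_n}\|_p^q\le4\|f\|_{p,q,\mu}^q$.* Given $y>0$, let $n$ be the least index, if there is one, with $\|f_{d_n}\|_p^q>y$. By right continuity of $\hat\mu$,
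$$\sum_{m\ge n}2^{-m}\le4\hat\mu(d_n)\le4\mu\{\delta:\|f_\delta\|_p^q>y\}.$$
Now integrate in $y$.

**(F3)** *There is $B>0$ such that, for $\delta\geq0$ and $\varepsilon>0$,*
$$\hat\mu(\delta)\lesssim\big(1+\min(\delta,1)/\varepsilon\big)^B\,\hat\mu(\varepsilon).$$
This follows by iterating the doubling condition. In particular, if $\hat\mu(\varepsilon)\lesssim2^{-n}$ and $\delta\in J_m$, then $(1+\min(\delta,1)/\varepsilon)^{-B}\lesssim2^{-(n-m)_+}$.

**(F4)** *Let $a>0$ and $y_n\ge0$. Suppose that for every $m$ and every $\delta\in J_m$,*
$$\|f_\delta\|_p^a\lesssim\sum_ny_n^a\,2^{-(2a/q)(n-m)_+}.$$
*Then $\|f\|^q_{p,q,\mu}\lesssim\sum_n2^{-n}y_n^q$.* Indeed, the hypothesis says
$$2^{-ma/q}\|f_\delta\|_p^a\lesssim\sum_n(2^{-n/q}y_n)^a\,2^{-(a/q)|n-m|},$$
and convolution with an exponentially decaying sequence is bounded on $\ell^{q/a}$.

**(F5)** *For independent random signs $\epsilon_k$ and a finite sum, $\mathbb E\|\sum_k\epsilon_kh_k\|_u^v\gtrsim\max_k\|h_k\|_u^v$.* To see this, flip one sign and use the quasi-triangle inequality.

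We also use Hölder's inequality and its converse in the following form: the norm of a diagonal multiplier from $\ell^p$ to $\ell^v$ is its $\ell^{p^*}$ norm, and likewise for $q$.

### Part (b)

Every $w_k$ is finite. Also $\|f_\sigma\|_u\le M(\sigma/2)\|f_{\sigma/2}\|_p\lesssim\|f\|_{p,q,\mu}$ when $\sigma$ is bounded away from $0$. So we may discard the indices $k<k_0$, both in the condition and in the integral defining $\|f\|_{u,v,\nu}$.

*Sufficiency.* Let $f\in\mathscr H^{p,q}_\mu$, and put $\eta_k=\sup_{\sigma\in I_k}\|f_\sigma\|_u/M(\sigma)$. Let $k\in K_n$ and $\sigma\in I_k$. Since $d_n\le\delta_k$, (4.1) gives
$$\sigma-d_n\in I_k\cup I_{k+1},\qquad M(\sigma-d_n)\lesssim M(\sigma).$$
By (F2), $f_{d_n}\in\mathscr H^p$. Theorem 2 applied to $f_{d_n}$ therefore gives $\|\eta\|_{\ell^p(K_n)}\lesssim\|f_{d_n}\|_p$. Hence
$$\sum_k\int_{I_k}\|f_\sigma\|_u^v\,d\nu\le\sum_k(\eta_kw_k)^v\lesssim\sum_n\Big(2^{-n/q}\|f_{d_n}\|_p\cdot2^{n/q}\|w\|_{\ell^{p^*}(K_n)}\Big)^v.$$
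This is finite by (F2) and the hypothesis. Since $\nu(\{0\})=0$, we conclude that $f\in\mathscr H^{u,v}_\nu$.

*Necessity.* By (F1), $\nu(\{0\})M(t_k)^v\le\|E_k\|^v_{u,v,\nu}\lesssim1$ for all $k\geq k_0$. So $\nu(\{0\})=0$.

Let $f=\sum_k\epsilon_kb_kE_k$ be a finite sum with random signs. Apply Lemma 11 with $A=2Bp/q$, then (F3), then (F4) with $a=p$. For every choice of signs this gives
$$\|f\|_{p,q,\mu}^q\lesssim\sum_n2^{-n}\|b\|_{\ell^p(K_n)}^q.$$
On the other hand, (F5) and Lemma 10 give $\mathbb E\|f\|_{u,v,\nu}^v\gtrsim\sum_k|b_k|^vw_k^v$. Therefore
$$\Big(\sum_k|b_kw_k|^v\Big)^{1/v}\lesssim\Big(\sum_n2^{-n}\|b\|^q_{\ell^p(K_n)}\Big)^{1/q}.$$
Optimizing first within each $K_n$ and then over $n$ gives the stated condition.

### Part (a)

*Sufficiency.* For $\sigma\in J_n$ we have $\|f_\sigma\|_u\le\|f_{d_n}\|_p$. The hypothesis at $0$ says that $\nu$ is carried by $\bigcup_nJ_n$. So
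$$\|f\|_{u,v,\nu}^v\le\sum_n\|f_{d_n}\|_p^v\,\nu(J_n),$$
which is finite by (F2) and Hölder's inequality.

*Necessity.* If $\mu(\{0\})>0$, only finitely many $J_n$ are nonempty and there is nothing to prove. Suppose $\mu(\{0\})=0$. Then, as $N\to\infty$,
$$\nu(\{0\})^{1/v}\le\|N^{-s}\|_{u,v,\nu}\lesssim\|N^{-s}\|_{p,q,\mu}\to0.$$

For large $n$ we have $d_n':=\sup J_n\in(0,1]$ and $\hat\mu(d_n')\lesssim\hat\mu(d'_n/2)\le2^{-n}$. Put $N_n=2^{\lceil1/d_n'\rceil}$, and let $f=\sum_n\epsilon_nb_nN_n^{-s}$ be a finite sum over such $n$. Then $\|f_\delta\|_p\le\sum_n|b_n|2^{-\delta/d_n'}$. By (F3), and (F4) with $a=1$,
$$\|f\|_{p,q,\mu}^q\lesssim\sum_n2^{-n}|b_n|^q.$$
Since $N_n^{-\sigma}\ge1/4$ on $J_n$, (F5) gives $\mathbb E\|f\|_{u,v,\nu}^v\gtrsim\sum_n|b_n|^v\nu(J_n)$. The converse of Hölder's inequality completes the proof. ∎

## 7. Randomization

Theorem 4 follows from Theorem 3, applied with $u=2$, and the next lemma. For Hardy spaces and standard weights the lemma is due to [4, 5]. We prove it for all weights, using the same symmetrization as [5].

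**Lemma 12.** *Let the $X_n$ be nonconstant i.i.d. variables satisfying (1.2), let $\nu$ be a weight, and let $f\in\mathscr H_+$. Then $\mathcal Rf\in\mathscr H^{u,v}_\nu$ almost surely if and only if $f\in\mathscr H^{2,v}_\nu$.*

*Proof.* Since $\mathbb E\|(\mathcal Rf)_\sigma\|_2^2<\infty$ for each $\sigma>0$, almost surely $\mathcal Rf\in\mathscr H_+$. Positive translations are bounded from $\mathscr H^2$ to $\mathscr H^u$. So, almost surely, the partial sums of $(\mathcal Rf)_\sigma$ converge in $\mathscr H^u$ for every $\sigma>0$.

Let $t=\max(2,v)$, and let $h=\sum b_nn^{-s}$ be a polynomial. Then
$$\mathbb E\|\mathcal Rh\|_u^t\lesssim\mathbb E\Big(\sum|b_nX_n|^2\Big)^{t/2}\le\mathbb E|X_1|^t\,\|h\|_2^t.$$
The first inequality is trivial for $u\le2$. For $u>2$ it follows from symmetrization and Khintchine's inequality with exponent $\max(u,t)$. The second is Minkowski's inequality.

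By Jensen's inequality and Fatou's lemma, $\mathbb E\|(\mathcal Rf)_\sigma\|_u^v\lesssim\|f_\sigma\|_2^v$ for all $\sigma\ge0$. Integrating against $\nu$ proves the "if" part.

Conversely, suppose $f\neq0$ and $\mathcal Rf\in\mathscr H^{u,v}_\nu$ almost surely. Let $Y_n=X_n-X_n'$, where $(X_n')$ is an independent copy of $(X_n)$. The corresponding randomization $\mathcal R_Yf$ also lies in $\mathscr H^{u,v}_\nu$ almost surely.

For finite sums, Khintchine's and Jensen's inequalities give $\mathbb E|\sum b_nY_n|\gtrsim\|b\|_{\ell^2}$, while $\mathbb E|\sum b_nY_n|^2\lesssim\|b\|_{\ell^2}^2$. By the Paley–Zygmund inequality,
$$\mathbb P\Big(\Big|\sum b_nY_n\Big|\ge c\|b\|_{\ell^2}\Big)\ge c.$$

We use the following consequence of Fubini's theorem. If $\mathbb P(Z_y\ge c)\ge c$ for every $y$ in a probability space, then with probability at least $c/2$ the set $\{y:Z_y\ge c\}$ has measure at least $c/2$.

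Applied on $\mathbb T^\infty$, this gives $\mathbb P(\|\mathcal R_Yh\|_u\ge c_1\|h\|_2)\ge c_1$ for polynomials $h$. Passing to the limit gives the same for $h=f_\sigma$, $\sigma>0$. Now fix $\delta>0$ and apply the observation to the probability measure proportional to $\|f_{\sigma+\delta}\|_2^v\,d\nu(\sigma)$. Since translation decreases norms, we obtain
$$\mathbb P\big(\|\mathcal R_Yf\|_{u,v,\nu}\ge c_2\|f_\delta\|_{2,v,\nu}\big)\ge c_2,$$
with $c_2>0$ independent of $\delta$. As $\|\mathcal R_Yf\|_{u,v,\nu}$ is almost surely finite, $\|f_\delta\|_{2,v,\nu}$ stays bounded as $\delta\to0$. Monotone convergence gives $f\in\mathscr H^{2,v}_\nu$. ∎

**Proof of Corollary 5.** Let $M=M_{p,2}$. If $\lambda>\lambda_0$, Theorem 1 gives $\varepsilon>0$ such that $\hat\nu(\sigma)\le M(\sigma)^{-v-\varepsilon}$ for small $\sigma$. Hence $\nu(\{0\})=0$, and for large $k$,
$$w_k^v\le e^{vk^2-(v+\varepsilon)(k-1)^2}.$$
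By (F3), $2^n\lesssim\delta_k^{-B}$ for $k\in K_n$, and this grows only polynomially in $k$. So the condition in Theorem 3(b) holds.

Conversely, suppose the random embedding holds. Lemma 12 and (F1) give
$$M(\sigma)^v\,\hat\nu(\sigma)\le\|E^\sigma\|_{2,v,\nu}^v\lesssim\|E^\sigma\|_{p,q,\mu}^v\le1.$$
By Theorem 1, $\lambda\ge\lambda_0$. ∎
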